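\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{{\mathbb R}}
\newcommand\X{{\R^d}}
\newcommand\Z{{\mathbb Z}}
\newcommand\M{{\mathcal M}}
\newcommand\CC{{\mathcal C}}
\newcommand\LL{{\mathcal L}}
\newcommand\EE{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\bP{{\mathbf P}}
\newcommand\bE{{\mathbf E}}
\newcommand\bQ{{\mathbf Q}}
\newcommand\bM{{\mathbf M}}
\newcommand\bD{{\mathbf D}}
\newcommand\one{{\mathbf 1}}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\sm{\setminus}

\begin{document}

\begin{center}{\Large\bf
Glauber dynamics in continuum as a scaling limit\\ of Kawasaki dynamics\\ at arbitrary activity and temperature
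}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
We consider infinitely many particles hopping over $\X$, in equilibrium with respect to a Gibbs measure, and let the range of the jumps tend to infinity. For positive potentials in the low activity-high temperature regime, Finkelshtein, Kondratiev and Lytvynov proved that the finite-dimensional distributions converge to those of a Glauber (birth-and-death) dynamics. We remove the restriction on activity and temperature, and we allow potentials with a negative part, provided they decay like $|x|^{-d-\delta}$. All tempered Gibbs measures of the Lennard-Jones gas are covered. The convergence holds in the Skorokhod space, and conditionally on the initial configuration. The speed of the limiting dynamics is a spatial average over that configuration. The main step is a proof that cylinder functions form a core for the Glauber generator. In particular, this generator is essentially self-adjoint for potentials with a negative part.
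}
\vspace{3mm}

\noindent{\it MSC:} 60K35, 60J75, 60J80, 47B25, 82C21, 82C22\vspace{1.5mm}

\noindent{\it Keywords:} Gibbs measure; Glauber dynamics; Kawasaki dynamics; Scaling limit; Essential self-adjointness; Disagreement percolation

\section{Introduction}

In a Kawasaki dynamics in continuum, the points of a locally finite configuration $\ga\subset\X$ jump at random, with rates for which a Gibbs measure $\mu$ is reversible. Let $\mu$ have activity $z>0$ and pair potential $\phi$, and put $E(x,\ga)=\sum_{y\in\ga}\phi(x-y)$. Fix $s\in[0,1]$ and an even function $a\ge0$ with $0<\|a\|_{L^1}<\infty$, and put $a_\eps(x)=\eps^da(\eps x)$. We study the dynamics with generator
\begin{align}
(L_\eps F)(\ga)&=\sum_{x\in\ga}\int_\X dy\,a_\eps(x-y)\,e^{sE(x,\ga\sm x)-(1-s)E(y,\ga\sm x)}\notag\\
&\qquad\times\big(F(\ga\sm x\cup y)-F(\ga)\big).\label{kaw}
\end{align}
Here and below, $x$ also stands for $\{x\}$. When $\eps$ is small, an observer in a bounded window sees a jump as a death or as a birth. The natural candidate for the limit is therefore a multiple of the Glauber generator
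\begin{align}
(LF)(\ga)&=\sum_{x\in\ga}e^{sE(x,\ga\sm x)}\big(F(\ga\sm x)-F(\ga)\big)\notag\\
&\quad+z\int_\X dx\,e^{-(1-s)E(x,\ga)}\big(F(\ga\cup x)-F(\ga)\big).\label{gla}
\end{align}
Both equilibrium processes were constructed in \cite{KL,KLR}.

Finkelshtein, Kondratiev and Lytvynov \cite{FKL} studied this limit for $s=0$ in the low activity-high temperature regime. They proved convergence of the generators for stable potentials, and convergence of the finite-dimensional distributions for positive potentials. Convergence of the generators, in the same regime, was extended to $s\le1/2$ by Lytvynov and Polara \cite{LP}, and to a two-parameter family of rates in \cite{FKL2}. The latter paper also conjectures weak convergence of the laws for $\phi\ge0$ and $s=0$. For independent particles, see \cite{KLR2}.

Two obstacles limit these results. First, the proofs use the decay of the Ursell functions of $\mu$. Second, to pass from generators to processes one needs a core for $L$. To our knowledge, a core has been available only for $\phi\ge0$ and $s=0$ \cite{KL}, and the general case is posed as an open problem in \cite{LP}. If $\phi$ has a negative part, the birth rate is unbounded and typically has no exponential moments.

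We assume throughout that $\phi$ is bounded from below, that $e^{-\phi}-1$ is integrable, and that $\mu$ satisfies the Ruelle bound. We do not assume that $\mu$ is unique, mixing or translation invariant. Put
\begin{equation}\label{alpha}
\alpha_\eps(\ga):=\int_\X a_\eps(y)\,e^{-(1-s)E(y,\ga)}\,dy .
\end{equation}
We prove the following.

\begin{itemize}
\item For every $s\in[0,1]$ and every local function $F$ of at most exponential growth, $L_\eps F-\alpha_\eps LF\to0$ in $L^1(\mu)$. For $s\le1/2$ the convergence holds in $L^2(\mu)$ (Theorem~\ref{thm-gen}).

\item Let $|\phi(x)|\le C|x|^{-d-\delta}$ for large $|x|$. Then the cylinder functions form a core for $L$ in $L^p(\mu)$ whenever $ps<1$. In particular, $L$ is essentially self-adjoint for $s<1/2$. For bounded $\phi$ there is no restriction on $s$ or $p$ (Theorem~\ref{thm-core}).

\item Under the same decay condition and for $s<1$, the Kawasaki process started at $\ga$ and run on the clock $t/\alpha_\eps(\ga)$ converges in law, in the Skorokhod space, to the Glauber process started at $\ga$. The convergence is in $\mu$-probability with respect to $\ga$. For $\phi\ge0$ and $s=0$ the decay condition is not needed (Theorem~\ref{thm-proc}).

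\item In the same setting, the Kawasaki process itself converges to a Glauber process of speed $\alpha(\ga)$ if and only if $\alpha_\eps\to\alpha$ in probability. Such an $\alpha$ exists for every translation invariant $\mu$. For $s=0$ it equals $z^{-1}\|a\|_{L^1}$ times the particle density of $\ga$ (Corollaries~\ref{cor-ti} and~\ref{cor-proc}).
\end{itemize}

These statements contain both main theorems of \cite{FKL} and the conjecture of \cite{FKL2} mentioned above.

In the proof of the first result, the decay of correlations is replaced by a law of large numbers which follows from the Georgii--Nguyen--Zessin identity. For the second, we estimate the influence of a distant particle on a finite-volume dynamics. Deriving a core from such an estimate is a familiar strategy \cite{Lig,Eb}. So are the basic coupling \cite{Lig} and disagreement percolation \cite{BM}. For birth-and-death processes, related estimates are known under a Lipschitz condition on the rates \cite{GK}, for locally stable potentials \cite{BGP}, and for repulsive potentials with exponential decay \cite{GJ}. Our contribution is to do without any bound on the rates. We count the jumps that actually occur, and we control their number by time reversal, in the spirit of \cite{LZ}: a jump that lowers the energy is the reversal of a jump of bounded rate. The limit process is then identified through its martingale problem \cite{EK}, a route suggested in \cite{FKL2}.

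Section~\ref{s2} collects what we need about Gibbs measures, and Section~\ref{s3} introduces the two dynamics. Sections~\ref{s4}, \ref{s5} and~\ref{s6} treat the generators, the core and the processes. Section~\ref{s7} contains remarks and the questions that we leave open.

\section{Gibbs measures satisfying the Ruelle bound}\label{s2}

Let $\M$ be the space of Radon measures on $\X$ with the vague topology. The configuration space $\Ga$ of locally finite subsets of $\X$ is regarded as a subspace of $\M$. We write $\langle f,\ga\rangle=\sum_{x\in\ga}f(x)$ and $\ga_\Delta=\ga\cap\Delta$, and $|\ga|$ is the cardinality of $\ga$.

A pair potential is an even Borel function $\phi:\X\to\R\cup\{+\infty\}$ which is finite outside the origin. We put $E(x,\ga)=\langle\phi(x-\cdot),\ga\rangle$ if this sum converges absolutely, and $E(x,\ga)=+\infty$ otherwise. A probability measure $\mu$ on $\Ga$ is a Gibbs measure for $(z,\phi)$ if the Georgii--Nguyen--Zessin identity \cite{NZ}
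\begin{equation}\label{GNZ}
\int_\Ga\mu(d\ga)\sum_{x\in\ga}g(x,\ga\sm x)=z\int_\Ga\mu(d\ga)\int_\X dx\,e^{-E(x,\ga)}g(x,\ga)
\end{equation}
holds for all measurable $g\ge0$. We fix such a measure and make two standing assumptions.

\smallskip
(I) The potential $\phi$ is bounded from below, and $j:=\min(1,|\phi|)$ is integrable.

(RB) The correlation functions of $\mu$ exist and satisfy $k_\mu^{(n)}\le\xi^n$ for some $\xi>0$ and all $n$.
\smallskip

For $\phi$ bounded from below, integrability of $j$ is equivalent to that of $e^{-\phi}-1$. Given (I), the bound (RB) holds in each of the following cases (see \cite{Ru69,Ru70} and \cite[Section~2]{KL}):
\begin{itemize}
\item $\phi$ is superstable and lower regular, $z$ is arbitrary, and $\mu$ is any tempered Gibbs measure;
\item $\phi\ge0$, and $z$ and $\mu$ are arbitrary;
\item $\phi$ is stable and $\mu$ is the low activity-high temperature measure used in \cite{FKL}.
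\end{itemize}
In Sections~\ref{s5} and~\ref{s6} we will also refer to the following conditions.

\smallskip
(D) There is $\delta>0$ such that $|\phi(x)|\le C|x|^{-d-\delta}$ for all large $|x|$.

(P) $\phi\ge0$.
\smallskip

The norm of $L^p(\Ga,\mu)$ is denoted by $\|\cdot\|_p$. Exponents are finite unless stated otherwise, and constants $C$ may change from line to line. By (RB), for measurable $h\ge0$,
\begin{equation}\label{exp}
\int_\Ga e^{\langle h,\ga\rangle}\mu(d\ga)\le\exp\Big[\xi\int_\X(e^{h}-1)\,dx\Big].
\end{equation}
The negative part $\phi_-$ of $\phi$ is bounded and integrable. Hence $\bar c(x,\ga):=e^{\langle\phi_-(x-\cdot),\ga\rangle}$ satisfies
\begin{equation}\label{mom}
e^{-\lambda E(x,\ga)}\le\bar c(x,\ga)\quad(0\le\lambda\le1),\qquad \sup_x\|\bar c(x,\cdot)\|_v<\infty\quad\text{for all }v .
\end{equation}
By (I), we also have $|e^{-\lambda\phi}-1|\le Cj$ for $0\le\lambda\le1$. Since $t\mapsto\min(1,t)$ is subadditive,
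\begin{equation}\label{tail}
\sup_x\mu\big(\langle|\phi(x-\cdot)|,\ga\rangle>t\big)\le\xi\int_\X\min(1,|\phi|/t)\,dx\to0\quad\text{as }t\to\infty .
\end{equation}
In particular, $E(x,\ga)$ is finite almost everywhere. It follows from \eqref{GNZ} that a property which holds for $\mu$-a.e.\ $\ga$ also holds for $\ga\cup x$, for a.e.\ $(x,\ga)$, and for all $\ga\sm x$ with $x\in\ga$, for a.e.\ $\ga$. We use this without further comment.

\section{Kawasaki and Glauber dynamics}\label{s3}

We write
\begin{gather*}
c^+(x,\ga)=e^{-(1-s)E(x,\ga)},\qquad c^-(x,\ga)=e^{sE(x,\ga)},\\
D_xF(\ga)=F(\ga\cup x)-F(\ga),\qquad (\Sigma g)(\ga)=\sum_{x\in\ga}c^-(x,\ga\sm x)\,g(x,\ga\sm x).
\end{gather*}
Let $\CC$ be the algebra of cylinder functions $g(\langle\varphi_1,\cdot\rangle,\dots,\langle\varphi_n,\cdot\rangle)$, where the $\varphi_i$ belong to the space $C_0(\X)$ of compactly supported continuous functions and $g$ is bounded and continuous. On $\CC$, define
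\begin{align*}
\EE_\eps(F,F)&=\frac z2\int_\Ga\mu(d\ga)\iint dx\,dy\,a_\eps(x-y)\,c^+(x,\ga)\,c^+(y,\ga)\big(D_yF-D_xF\big)^2(\ga),\\
\EE(F,F)&=z\int_\Ga\mu(d\ga)\int dx\,c^+(x,\ga)\,(D_xF)^2(\ga).
\end{align*}
These quantities are finite by \eqref{mom}. By \eqref{GNZ}, they are the forms of \cite[Section~6]{FKL}, up to a constant factor in $\EE$. Let $\bD$ be the Skorokhod space $D([0,\infty),\Ga)$, with coordinate process $X$. The following is proved in \cite[Sections~3 and~5]{KLR}.

\begin{theorem}\label{thm-ex}
The forms $\EE_\eps$ and $\EE$ are closable in $L^2(\Ga,\mu)$, and their closures are Dirichlet forms. They are properly associated with conservative $\mu$-symmetric Hunt processes, whose laws $(\bP^\eps_\ga)_{\ga\in\Ga}$ and $(\bP_\ga)_{\ga\in\Ga}$ may be taken on $\bD$.
\end{theorem}

We call these the Kawasaki and the Glauber process, and we write $\bE_\ga^\eps$ and $\bE_\ga$ for the expectations. Their transition functions define strongly continuous contraction semigroups on each $L^p(\Ga,\mu)$, $p\ge1$.

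For $s>0$ the death rate is large where $\phi$ is large, and this restricts the exponents $p$ that we can use. Consider the condition

\smallskip
(A$_p$) $e^{\lambda\phi}-1$ is integrable for some $\lambda\ge0$ with $\lambda>ps-1$.
\smallskip

\noindent It holds whenever $ps<1$ (take $\lambda=0$), and it holds for all $p$ and $s$ if $\phi$ is bounded. If (A$_p$) holds, then so does (A$_r$) for some $r>p$. We call $p\ge1$ \emph{admissible} if (A$_p$) holds or $ps=1$. Thus $p=1$ is always admissible, and $p=2$ is admissible for $s\le1/2$.

\begin{lemma}\label{lem-sum}
Let $p$ be admissible and let $\Delta\subset\X$ be a bounded Borel set. There are $C$ and $v$ such that
\[
\big\|\Sigma|g|\big\|_p\le C\sup_x\|g(x,\cdot)\|_v
\]
whenever $g(x,\cdot)$ vanishes for $x$ outside some translate $\Delta'$ of $\Delta$.
\end{lemma}

\begin{proof}
By H\"older's inequality for the sum and by \eqref{GNZ},
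\[
\big\|\Sigma|g|\big\|_p^p\le z\int_{\Delta'}dx\int_\Ga\mu(d\ga)\,(1+|\ga_{\Delta'}|)^{p-1}e^{(ps-1)E(x,\ga)}|g(x,\ga)|^p .
\]
The first factor is bounded in every $L^q$, uniformly in $\Delta'$. The second is bounded in some $L^q$ with $q>1$, uniformly in $x$. This follows from \eqref{mom} if $ps\le1$, and from \eqref{exp} and (A$_p$) otherwise. Now apply H\"older's inequality.
\end{proof}

Let $\LL$ be the class of measurable $F$ such that $F(\ga)=F(\ga_\Delta)$ and $|F(\ga)|\le Ce^{C|\ga_\Delta|}$ for some $C$ and some bounded open $\Delta$. It contains $\CC$ and the exponential functions $e^{\langle\varphi,\cdot\rangle}$, $\varphi\in C_0(\X)$. For $F\in\LL$ we have $|D_xF|\le\one_\Delta(x)\bar F$, where $\bar F(\ga)=C'e^{C|\ga_\Delta|}$ has all moments. Put
\[
W(y,\ga)=c^+(y,\ga)D_yF(\ga),\qquad W_h(x,\ga)=W(x+h,\ga).
\]
As in \cite{FKL}, we split \eqref{kaw} and \eqref{gla} into a death part and a birth part, $L_\eps=L_\eps^-+L_\eps^+$ and $L=L^-+L^+$, where
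\begin{align*}
L_\eps^-F&=-\Sigma\Big(D_xF\int a_\eps(x-y)c^+(y,\cdot)\,dy\Big),& L^-F&=-\Sigma(D_xF),\\
L_\eps^+F&=\int a_\eps(h)\,\Sigma W_h\,dh,& L^+F&=z\int W(y,\cdot)\,dy .
\end{align*}

\begin{lemma}\label{lem-dom}
Let $p$ be admissible and $F\in\LL$.

{\rm i)} We have $L^\pm F\in L^p$ and $\|L_\eps^\pm F\|_p\le C\|a\|_{L^1}$, with $C$ independent of $\eps$ and $a$.

{\rm ii)} The function $F$ lies in the domains of the $L^p$-generators of both semigroups, and these generators act on $F$ by \eqref{kaw} and \eqref{gla}. For each of them, $F$ lies in the closure of $\CC$ in the graph norm.

{\rm iii)} If $F$ is bounded, it lies in the domain of the closure of $\EE_\eps$, and $\EE_\eps(F,F)$ is given by the formula above.
\end{lemma}

\begin{proof}
Part i) follows from Lemma~\ref{lem-sum}, \eqref{mom} and Minkowski's inequality. The same bounds hold with $\one_\Delta(x)\bar F$ in place of $D_xF$. This provides the majorants used below.

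We prove ii) for $L$; the proof for $L_\eps$ is the same. Let first $F\in\CC$. By \eqref{GNZ}, $\EE(F,G)=-\int G\,LF\,d\mu$ for $G\in\CC$. This extends to bounded $G$ in the form domain, since such a $G$ is a limit, in the form norm, of a uniformly bounded sequence from $\CC$. Let $\mathcal R$ be the resolvent of the semigroup at $1$. Taking $G=\mathcal Rg$ with $g$ bounded, we get
\[
\int Fg\,d\mu=\int(F-LF)\,\mathcal Rg\,d\mu=\int g\,\mathcal R(F-LF)\,d\mu .
\]
Thus $F=\mathcal R(F-LF)$, which proves ii) for $F\in\CC$.

For fixed $\Delta$, bounded pointwise convergence of functions of $\ga_\Delta$ implies convergence in the graph norm and in the form norm, by dominated convergence. The monotone class theorem now gives ii) and iii) for bounded $F\in\LL$. For general $F$, truncate and use dominated convergence again.
\end{proof}

\section{Convergence of the generators}\label{s4}

By \eqref{mom}, $\|\alpha_\eps\|_v\le C\|a\|_{L^1}$ for every $v$. We begin with the law of large numbers mentioned in the Introduction.

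\begin{lemma}\label{lem-lln}
Let $a$ be bounded, let $M\ge1$, and put $m=\min(c^-,M)$ and
\[
S_\eps(\ga)=\sum_{x\in\ga}a_\eps(x)\,m(x,\ga\sm x),\qquad
\tilde\alpha_\eps(\ga)=\int a_\eps(x)\,m(x,\ga)\,e^{-E(x,\ga)}dx .
\]
Then $\|S_\eps-z\tilde\alpha_\eps\|_2^2\le C\eps^d$.
\end{lemma}

\begin{proof}
Put $I=S_\eps-z\tilde\alpha_\eps$. Both terms are in $L^2$, by \eqref{exp} and \eqref{mom}. By \eqref{GNZ},
\[
\|I\|_2^2=z\int_\Ga\mu(d\ga)\int dx\,a_\eps(x)\,m(x,\ga)\,e^{-E(x,\ga)}D_xI(\ga).
\]
The function $t\mapsto\min(e^{st},M)$ is $M$-Lipschitz with values in $[0,M]$. Hence $|m(y,\ga\cup x)-m(y,\ga)|\le Mj(x-y)$. Since $a_\eps\le C\eps^d$, we obtain
\[
|D_xI(\ga)|\le C\eps^d\Big(1+\sum_{y\in\ga}j(x-y)+\int j(x-y)\,e^{-E(y,\ga)}dy\Big).
\]
The bracket is bounded in $L^2$, uniformly in $x$. The claim follows from the Cauchy--Schwarz inequality and \eqref{mom}.
\end{proof}

\begin{theorem}\label{thm-gen}
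Assume {\rm(I)} and {\rm(RB)}. Let $s\in[0,1]$ and let $p$ be admissible. Then, for each $F\in\LL$,
\[
\|L_\eps^\pm F-\alpha_\eps L^\pm F\|_p\to0\quad\text{as }\eps\to0 .
\]
\end{theorem}

\begin{proof}
We have $\alpha_\eps L^-F=-\Sigma\big(D_xF\cdot\alpha_\eps(\cdot\cup x)\big)$ and
\begin{equation}\label{aplus}
\alpha_\eps(\ga\cup x)=\int a_\eps(y)\,e^{-(1-s)\phi(y-x)}c^+(y,\ga)\,dy .
\end{equation}
By Lemmas~\ref{lem-sum} and~\ref{lem-dom}, the expressions $L_\eps^\pm F-\alpha_\eps L^\pm F$, which are linear in $a$, have $L^p$-norm at most $C\|a\|_{L^1}$. We may therefore assume that $a\in C_0(\X)$. Then, with $\Delta$ as in the definition of $\LL$,
\[
\omega_\eps:=\sup_{y\in\Delta}\int\Big(|a_\eps(x-y)-a_\eps(x)|+a_\eps(x)\big(j(x-y)+\one_\Delta(x)\big)\Big)dx\to0 .
\]

\emph{The death part.} By \eqref{aplus}, $L_\eps^-F-\alpha_\eps L^-F=-\Sigma g$, where
\[
g(x,\ga)=D_xF(\ga)\int\big(a_\eps(y-x)-a_\eps(y)e^{-(1-s)\phi(y-x)}\big)c^+(y,\ga)\,dy .
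\]
For every $v$ we have $\sup_x\|g(x,\cdot)\|_v\le C\omega_\eps$. So Lemma~\ref{lem-sum} gives the claim.

\emph{The birth part.} With $m$ as in Lemma~\ref{lem-lln}, put
\[
V_\eps(\ga)=\sum_{x\in\ga}m(x,\ga\sm x)\int a_\eps(x-y)\,W(y,\ga\sm x)\,dy .
\]
Then
\[
L_\eps^+F-V_\eps=\int a_\eps(h)\,\Sigma\Big(\Big(1-\frac m{c^-}\Big)W_h\Big)dh,\qquad
\alpha_\eps-\tilde\alpha_\eps=\int a_\eps\,c^+\Big(1-\frac m{c^-}\Big)dx .
\]
Here $0\le1-m/c^-\le\one_{\{c^->M\}}$. By \eqref{tail}, this indicator tends to zero in every $L^v$ as $M\to\infty$, uniformly in $x$. Hence $\|L_\eps^+F-V_\eps\|_p$ and $\|(\alpha_\eps-\tilde\alpha_\eps)L^+F\|_p$ tend to zero as $M\to\infty$, uniformly in $\eps$.

It remains to show that $V_\eps-\tilde\alpha_\eps L^+F\to0$ in $L^p$ for fixed $M$. Both terms are bounded in every $L^v$; for $V_\eps$, use $m\le M$ and Lemma~\ref{lem-sum} with $s=0$. So it suffices to prove convergence in $L^1$. For $y\in\Delta$,
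\[
|W(y,\ga\cup x)-W(y,\ga)|\le C\bar F(\ga)\,c^+(y,\ga)\big(j(x-y)+\one_\Delta(x)\big).
\]
Therefore, by \eqref{GNZ},
\begin{align*}
\|V_\eps-z^{-1}S_\eps L^+F\|_1&\le zM\int_\Ga\mu(d\ga)\int_\Delta dy\int dx\,e^{-E(x,\ga)}\\
&\qquad\times\big|a_\eps(x-y)W(y,\ga)-a_\eps(x)W(y,\ga\cup x)\big|\le C\omega_\eps .
\end{align*}
Finally, $\|(z^{-1}S_\eps-\tilde\alpha_\eps)L^+F\|_1\to0$ by Lemma~\ref{lem-lln}, since $L^+F\in L^2$.
\end{proof}

\begin{corollary}\label{cor-ti}
Let $\mu$ be translation invariant, and let $\mathcal I$ be the $\sigma$-algebra of translation invariant events. Then $\alpha_\eps$ converges in $L^2$ to
\begin{equation}\label{alphalim}
\alpha:=\|a\|_{L^1}\,\mathbb E_\mu\big[e^{-(1-s)E(0,\cdot)}\,\big|\,\mathcal I\big]>0,
\end{equation}
and $L_\eps F\to\alpha LF$ in $L^p$ for all $F\in\LL$ and all admissible $p$. If $s=0$, then $\alpha=z^{-1}\|a\|_{L^1}\,\rho$, where $\rho(\ga)$ is the $L^2$-limit of the number of points of $\ga$ per unit volume in large centred balls.
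\end{corollary}

\begin{proof}
Translations define a strongly continuous unitary group $(U_y)$ on $L^2$, and $\alpha_\eps=\int a(y)\,U_{y/\eps}\,c^+(0,\cdot)\,dy$. By the spectral theorem and the Riemann--Lebesgue lemma, $\int a(y)U_{y/\eps}\,dy$ converges strongly to $\|a\|_{L^1}$ times the projection onto the invariant vectors. Thus $\alpha_\eps\to\alpha$ in $L^2$, and hence in every $L^v$.

Since $L^+F$ has all moments, $\alpha_\eps L^+F\to\alpha L^+F$ in $L^p$. By \eqref{aplus}, $\|\alpha_\eps(\cdot\cup x)-\alpha_\eps\|_v\le C\int a_\eps(y)j(y-x)\,dy\to0$ uniformly in $x$. So, by Lemma~\ref{lem-sum}, $\alpha_\eps L^-F$ is Cauchy in $L^p$, and its limit must be $\alpha L^-F$.

For the last statement, apply the first one and Lemma~\ref{lem-lln}, with $s=0$ and $M=1$, to the indicator of the unit ball in place of $a$.
\end{proof}

If $\mu$ is ergodic, then $\alpha$ is a constant, equal to $z^{-1}k_\mu^{(1)}\|a\|_{L^1}$ for $s=0$. The low activity-high temperature measure is ergodic, because its Ursell functions are integrable \cite{Ru69}. We thus recover \cite[Theorem~4.1]{FKL} and the main theorem of \cite{LP}.

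\section{A core for the Glauber generator}\label{s5}

\begin{theorem}\label{thm-core}
Assume {\rm(I)}, {\rm(RB)}, {\rm(D)} and {\rm(A$_p$)}. Then $\CC$ is a core for the generator of the Glauber semigroup in $L^p(\Ga,\mu)$. In particular, $(L,\CC)$ is essentially self-adjoint in $L^2(\Ga,\mu)$ if $s<1/2$, and for every $s\in[0,1]$ if $\phi$ is bounded.
\end{theorem}

The assumptions of the theorem are in force throughout this section. For $k\in\Z^d$, let $Q_k=k+[0,1)^d$. By (D), there is a function $J(k)=C(1+|k|)^{-d-\delta}$ such that
\[
j(x-y)\le J(k-l)\qquad\text{for }x\in Q_k,\ y\in Q_l .
\]
Let $\Ga_*$ be the set of all $\ga$ with $\sum_{x\in\ga}(1+|x|)^{-d-\delta}<\infty$. It has full measure and is preserved by adding or removing a point. For $\ga\in\Ga_*$, the energy $E(x,\ga)$ is finite for $x\notin\ga$ and is locally bounded from below in $x$.

Define kernels on $\Ga_*$ by
\[
R_kG(\ga)=\sum_{x\in\ga\cap Q_k}c^-(x,\ga\sm x)\,G(\ga\sm x)+z\int_{Q_k}c^+(x,\ga)\,G(\ga\cup x)\,dx .
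\]
By \eqref{GNZ}, the measure $\mu(d\ga)R_k(\ga,d\ga')$ is symmetric. Fix $r>p$ such that (A$_r$) holds, and define $v$ by $1/v=1/p-1/r$. By Lemma~\ref{lem-sum} and \eqref{mom}, $\sup_k\|R_k1\|_r<\infty$. So the $R_k$ are uniformly bounded from $L^\infty$ to $L^r$ and, by symmetry, from $L^{r/(r-1)}$ to $L^1$. H\"older's inequality and the Riesz--Thorin theorem give
\begin{equation}\label{RT}
\|G\,R_k1\|_p+\|R_kG\|_p\le C\|G\|_v,\qquad k\in\Z^d .
\end{equation}

Let $\La$ be a finite union of the cubes $Q_k$. We write $k\in\La$ for $Q_k\subset\La$, and put
\[
R_\La=\sum_{k\in\La}R_k,\qquad L_\La G=R_\La G-G\,R_\La1 .
\]
Let $Y$ be the minimal pure jump process on $\Ga_*$ with jump kernel $R_\La$. This is the Glauber dynamics in $\La$, with the particles outside $\La$ frozen. Its expectation is denoted by $\bE_\ga^\La$.

Start $Y$ from $\mu$. The paths on $[0,t]$ with exactly $n$ jumps, at times $t_1<\dots<t_n$, have the distribution
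\[
\mu(d\ga_0)R_\La(\ga_0,d\ga_1)\cdots R_\La(\ga_{n-1},d\ga_n)
\exp\Big[-\sum_{i=0}^n(t_{i+1}-t_i)R_\La1(\ga_i)\Big]dt_1\cdots dt_n,
\]
where $t_0=0$ and $t_{n+1}=t$. This measure is invariant under time reversal. Hence the law of $Y_t$, on the event that no explosion has occurred, is at most $\mu$. The expected number of jumps up to time $t$ is then at most $t\|R_\La1\|_1<\infty$. So $Y$ does not explode from $\mu$-a.e.\ starting point, and it is stationary and reversible when started from $\mu$.

\begin{lemma}\label{lem-count}
For each $\theta>0$ there is $\tau>0$ with the following property. Let $\La$ be arbitrary, let $S\subset\La$ be a union of $n$ cubes, and let $N(S)$ be the number of births and deaths in $S$ during $[0,\tau]$. Then
\[
\Psi_S(\ga):=\bE_\ga^\La\, e^{2\theta N(S)}\quad\text{satisfies}\quad\|\Psi_S\|_1\le e^n .
\]
\end{lemma}

\begin{proof}
Start $Y$ from $\mu$. Each jump in $S$ takes place between two configurations $\zeta$ and $\zeta\cup y$ with $y\in S$. Let $U$ count the births with $E(y,\zeta)\ge0$ and the deaths with $E(y,\zeta)<0$. Then $N(S)-U$ is the value of $U$ for the reversed path, so it has the same law as $U$. By the Cauchy--Schwarz inequality, $\|\Psi_S\|_1\le\mathbb E\,e^{4\theta U}$.

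The births counted by $U$ have rate density at most $z$, and the deaths counted by $U$ have rate at most $1$ per particle. So the compensator of $U$ at time $\tau$ is at most
\[
B:=\int_0^\tau\big(zn+|Y_t\cap S|\big)\,dt .
\]
With $\lambda=e^{8\theta}-1$, the exponential supermartingale of a counting process gives $\mathbb E\,e^{8\theta U-\lambda B}\le1$. Therefore $\mathbb E\,e^{4\theta U}\le(\mathbb E\,e^{\lambda B})^{1/2}$. By Jensen's inequality, stationarity and \eqref{exp},
\[
\mathbb E\,e^{\lambda B}\le e^{\lambda\tau zn}\int_\Ga e^{\lambda\tau|\ga_S|}\mu(d\ga)\le\exp\big[n\big(\lambda\tau z+\xi(e^{\lambda\tau}-1)\big)\big].
\]
It remains to choose $\tau$ small.
\end{proof}

We compare two copies $Y,Y'$ of the process by the basic coupling. A \emph{move} is the birth of a particle at a given point of $\La$, or the death of a given particle in $\La$. Let $\varrho$ and $\varrho'$ be the current rates of a move in the two copies, the rate of an impossible move being zero. At rate $\min(\varrho,\varrho')$ both copies make the move. At rate $|\varrho-\varrho'|$ only the copy with the larger rate makes it, and the move is then called \emph{unmatched}. If the move is at a point $y$ of a cube in which $Y$ and $Y'$ currently agree, then
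\begin{equation}\label{unm}
\frac{|\varrho-\varrho'|}{\max(\varrho,\varrho')}\le1-\exp\Big[-\sum_{w\in Y\triangle Y'}|\phi(y-w)|\Big]\le\sum_{w\in Y\triangle Y'}j(y-w).
\end{equation}

For $x\notin\La$ and $l\in\La$, start the coupling from $(\ga,\ga\cup x)$. Let $\pi_l(x,\ga)$ be the probability that the two copies differ in $Q_l$ at some time $t\le\tau$. Put
\[
\Pi_l(\ga)=\sum_{x\in\ga\sm\La}c^-(x,\ga\sm x)\,\pi_l(x,\ga\sm x)+z\int_{\X\sm\La}c^+(x,\ga)\,\pi_l(x,\ga)\,dx .
\]
Starting points from which $Y$ explodes form a null set, and they do not affect $\Pi_l$ as an element of $L^p$.

\begin{lemma}\label{lem-infl}
There are $\tau>0$ and a summable function $g:\Z^d\to[0,\infty)$ such that, for all $\La$ and all $l\in\La$,
\[
\|\Pi_l\|_p\le\sum_{k\notin\La}g(l-k).
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/v]$ so small that $(1-\eta)(d+\delta)>d$. Then $\tilde J:=J^{1-\eta}$ is summable. Choose $\theta$ so large that
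\begin{equation}\label{sigma}
\sigma:=\sum_{m=1}^\infty m^2e^{-\eta\theta m}\quad\text{satisfies}\quad e\,\sigma\sum_k\tilde J(k)<1 .
\end{equation}
Take $\tau$ from Lemma~\ref{lem-count}.

\emph{Step 1: chains of disagreement.} Let $x\in Q_{k_0}$ with $k_0\notin\La$, and start the coupling from $(\ga,\ga\cup x)$. Let $\nu_k$ be the current number of points of $Y\triangle Y'$ in $Q_k$. Note that $\nu_{k_0}=1$ at all times. A cube is \emph{marked} from the first time at which $\nu_k>0$. Thus $Q_{k_0}$ is marked from the start, and a cube in $\La$ becomes marked at the first unmatched move in it.

When a cube $Q_k\subset\La$ becomes marked, we choose a \emph{parent} $k'$ for it at random, with probability proportional to $J(k-k')\nu_{k'}$. Here the $\nu_{k'}$ are evaluated just before the move. Suppose that $Q_k$ is unmarked, and condition on the past and on the next move being in $Q_k$. By \eqref{unm}, that move is unmatched with probability at most $\sum_{k'}J(k-k')\nu_{k'}$. Hence
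\begin{equation}\label{parent}
\text{it marks $Q_k$ with parent $k'$ with probability at most }J(k-k')\,\nu_{k'} .
\end{equation}

A parent is marked earlier than its child. So, if $Q_l$ is marked by time $\tau$, there is a sequence $\mathbf k=(k_0,k_1,\dots,k_n)$ of distinct indices, with $k_1,\dots,k_n\in\La$ and $k_n=l$, for which the following event $H_{\mathbf k}$ occurs: each $Q_{k_i}$, $i\ge1$, is marked by time $\tau$ with parent $k_{i-1}$.

Let $N_i$ be the number of moves of the coupled pair in $Q_{k_i}$ during $[0,\tau]$. On $H_{\mathbf k}$ we have $N_i\ge1$, and $\nu_{k_i}\le N_i$ throughout $[0,\tau]$. For integers $m_1,\dots,m_n\ge1$, we now bound
\[
P:=\mathbb P\big(H_{\mathbf k}\cap\{N_i=m_i\text{ for }i=1,\dots,n\}\big)
\]
in two ways.

\emph{Step 2: the first bound.} Put $m_0=1$, and let $H_0$ be the sure event. For $i\ge1$, let $H_i$ be the event that $H_{i-1}$ occurs and that $Q_{k_i}$ is marked with parent $k_{i-1}$ by one of the first $m_i$ moves in $Q_{k_i}$, with $\nu_{k_{i-1}}\le m_{i-1}$ just before that move. Then $P\le\mathbb P(H_n)$.

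Call a move of the coupled pair a \emph{trial} if it takes place in $Q_{k_i}$ and if, just before it, the following hold: $H_{i-1}$ has already been realized, $Q_{k_i}$ is unmarked, fewer than $m_i$ moves have been made in $Q_{k_i}$, and $\nu_{k_{i-1}}\le m_{i-1}$. These four conditions depend only on the past. The event $H_i$ can be realized only at a trial. By \eqref{parent}, a trial realizes it with conditional probability at most $J(k_i-k_{i-1})m_{i-1}$. The number of trials is at most $m_i\one_{H_{i-1}}$. Summing over all moves, we get
\[
\mathbb P(H_i)\le J(k_i-k_{i-1})\,m_{i-1}m_i\,\mathbb P(H_{i-1}).
\]
Consequently,
\begin{equation}\label{b1}
P\le\prod_{i=1}^nJ(k_i-k_{i-1})\,m_i^2 .
\end{equation}

\emph{Step 3: the second bound.} Let $S=Q_{k_1}\cup\dots\cup Q_{k_n}$. The sum $\sum_iN_i$ is at most the number of jumps of $Y$ in $S$ plus the number of jumps of $Y'$ in $S$. By the Markov and Cauchy--Schwarz inequalities,
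\begin{equation}\label{b2}
P\le e^{-\theta(m_1+\dots+m_n)}\big(\Psi_S(\ga)\,\Psi_S(\ga\cup x)\big)^{1/2}.
\end{equation}

\emph{Step 4: summation.} Multiply \eqref{b1}, raised to the power $1-\eta$, by \eqref{b2}, raised to the power $\eta$, and sum over $m_1,\dots,m_n$. This gives
\[
\mathbb P(H_{\mathbf k})\le\sigma^n\prod_{i=1}^n\tilde J(k_i-k_{i-1})\,\big(\Psi_S(\ga)^\eta+\Psi_S(\ga\cup x)^\eta\big).
\]
Inserting this in the definition of $\Pi_l$, we find
\[
\Pi_l\le\sum_{k_0\notin\La}\ \sum_{n\ge1}\sigma^n\sum_{k_1,\dots,k_{n-1}}\prod_{i=1}^n\tilde J(k_i-k_{i-1})\,\big(\Psi_S^\eta\,R_{k_0}1+R_{k_0}(\Psi_S^\eta)\big),
\]
where the inner sum is over the sequences $\mathbf k$ of Step~1. Since $\eta v\le1$, Lemma~\ref{lem-count} gives $\|\Psi_S^\eta\|_v\le\|\Psi_S\|_1^\eta\le e^n$. By \eqref{RT}, the last bracket has $L^p$-norm at most $Ce^n$. The lemma follows with
\[
g=C\sum_{n\ge1}(e\sigma)^n\tilde J^{*n},
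\]
where $\tilde J^{*n}$ is the $n$-fold convolution. This function is summable by \eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-core}]
By Lemma~\ref{lem-dom}, it suffices to show that $(1-L)\CC$ is dense in $L^p$. Let $p'\in(1,\infty]$ be the conjugate exponent. Suppose that $w\in L^{p'}$ satisfies
\begin{equation}\label{ann}
\int_\Ga w\,(G-LG)\,d\mu=0
\end{equation}
for all $G\in\CC$. By Lemma~\ref{lem-dom}, \eqref{ann} then holds for all $G\in\LL$. We have to show that $w=0$. Below, $LG$ denotes the right hand side of \eqref{gla} whenever it converges absolutely.

Let $f\in\CC$ depend only on $\ga_\Delta$, where $\Delta$ is a finite union of cubes. Let $\La\supset\Delta$, and let $\tau$ be as in Lemma~\ref{lem-infl}. For $0<\kappa\le1$ and $\ga\in\Ga_*$, put
\[
G_\kappa(\ga)=\int_0^\tau e^{-t}\,\bE_\ga^\La\big[f(Y_t)\,\kappa^{N_t}\big]\,dt .
\]
Here $N_t$ is the number of jumps up to time $t$, and the integrand is taken to be zero after an explosion. Clearly $|G_\kappa|\le\|f\|_\infty$.

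\emph{Step 1: \eqref{ann} holds for $G_\kappa$ if $\kappa<1$.} Choose $C$ such that $h(x)=C(1+|x|)^{-d-\delta}$ satisfies $h(x)\ge j(x-y)$ for all $y\in\La$. Let $\ga,\ga'\in\Ga_*$ agree in $\La$. Run the coupling from $(\ga,\ga')$ up to the first unmatched move, and let the two copies evolve independently afterwards. By \eqref{unm}, the first unmatched move is the $n$-th move with probability at most $\langle h,\ga\triangle\ga'\rangle$. In that case the two values of $f(Y_t)\kappa^{N_t}$ agree before this move, and they differ by at most $2\|f\|_\infty\kappa^{n-1}$ after it. Hence
\[
|G_\kappa(\ga)-G_\kappa(\ga')|\le\frac{2\|f\|_\infty}{1-\kappa}\,\langle h,\ga\triangle\ga'\rangle .
\]
Let $B_n\supset\La$ be balls increasing to $\X$. The functions $G_{\kappa,n}(\ga)=G_\kappa(\ga\cap B_n)$ belong to $\LL$ and converge to $G_\kappa$ pointwise on $\Ga_*$. They satisfy $|D_xG_{\kappa,n}|\le Ch(x)$ for all $x$, with $C$ independent of $n$. Since $\sum_k(\sup_{Q_k}h)\,R_k1\in L^p$, dominated convergence gives $LG_{\kappa,n}\to LG_\kappa$ in $L^p$.

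\emph{Step 2: \eqref{ann} holds for $G_1$.} As $\kappa\uparrow1$, $G_\kappa\to G_1$ pointwise. For $x\notin\La$, the coupling gives
\[
|D_xG_\kappa(\ga)|\le2\|f\|_\infty\sum_{l\in\La}\pi_l(x,\ga).
\]
By Lemma~\ref{lem-infl}, $R_\La1+\sum_{l\in\La}\Pi_l\in L^p$. So $LG_\kappa\to LG_1$ in $L^p$, again by dominated convergence.

\emph{Step 3: conclusion.} Put $P^\La_tf(\ga)=\bE_\ga^\La f(Y_t)$. The backward equation for $Y$ yields
\[
G_1-L_\La G_1=f-e^{-\tau}P^\La_\tau f .
\]
Since $\mu$ is invariant for $Y$, we have $\|P^\La_\tau f\|_p\le\|f\|_p$. For $x\notin\La$, the coupling gives $|D_xG_1|\le2\|f\|_\infty\sum_{l\in\Delta}\pi_l(x,\cdot)$, because $f$ depends only on $\ga_\Delta$. Thus
\[
|LG_1-L_\La G_1|\le2\|f\|_\infty\sum_{l\in\Delta}\Pi_l .
\]
Now \eqref{ann} for $G_1$ and Lemma~\ref{lem-infl} imply
\[
\Big|\int_\Ga wf\,d\mu\Big|\le\|w\|_{p'}\Big(e^{-\tau}\|f\|_p+2\|f\|_\infty\sum_{l\in\Delta}\sum_{k\notin\La}g(l-k)\Big).
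\]
The double sum tends to zero as $\La\uparrow\X$. Since $\CC$ is dense in $L^p$ and $\tau$ does not depend on $f$, we get $\|w\|_{p'}\le e^{-\tau}\|w\|_{p'}$. Hence $w=0$.
\end{proof}

\section{Convergence of the processes}\label{s6}

Let $\bQ^\eps=\int\bP^\eps_\ga\,\mu(d\ga)$ be the law of the equilibrium Kawasaki process. For $c\ge0$, define the time change $\vartheta_c$ by $(\vartheta_c\omega)(t)=\omega(ct)$. The map $(c,\omega)\mapsto\vartheta_c\omega$ is jointly continuous, on $\bD$ and on $D([0,\infty),\M)$.

\begin{theorem}\label{thm-proc}
Assume {\rm(I)} and {\rm(RB)}. Assume also that either
\begin{itemize}
\item[\rm(a)] {\rm(D)} and {\rm(A$_1$)} hold, the latter being automatic if $s<1$ or $\phi$ is bounded; or
\item[\rm(b)] {\rm(P)} holds and $s=0$.
\end{itemize}
Then, for every bounded continuous function $\Phi$ on $\bD$,
\[
\int_\Ga\Big|\bE_\ga^\eps\big[\Phi(\vartheta_{1/\alpha_\eps(\ga)}X)\big]-\bE_\ga\big[\Phi(X)\big]\Big|\,\mu(d\ga)\to0\quad\text{as }\eps\to0 .
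\]
\end{theorem}

The assumptions of the theorem are in force throughout this section. In both cases some $r>1$ is admissible, and we fix it. In both cases $\CC$ is a core for $L$ in $L^1$. In case (a) this is Theorem~\ref{thm-core}. In case (b), \cite[Theorem~4.1]{KL} states that $L$ is essentially self-adjoint on a subset of $\CC$, so $(1-L)\CC$ is dense in $L^2$ and hence in $L^1$.

By Lemma~\ref{lem-dom}, the Markov property and stationarity, for each continuous $F\in\LL$ the process
\begin{equation}\label{mart}
F(X_t)-\int_0^tL_\eps F(X_u)\,du
\end{equation}
is a right continuous $\bQ^\eps$-martingale.

We first show that the speed $\alpha_\eps$ does not degenerate and is almost conserved.

\begin{lemma}\label{lem-slow}
{\rm i)} $\sup_\eps\mu(\alpha_\eps\notin[1/K,K])\to0$ as $K\to\infty$.

{\rm ii)} For all $T$ and $v$, $\sup_{t\le T}\|\alpha_\eps(X_t)-\alpha_\eps(X_0)\|_{L^v(\bQ^\eps)}\to0$ as $\eps\to0$.
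\end{lemma}

\begin{proof}
i) The upper tail is controlled by the bound on $\|\alpha_\eps\|_1$. If $\alpha_\eps(\ga)<b\|a\|_{L^1}/2$, then the set $\{y:c^+(y,\ga)<b\}$ carries at least half of the mass of $a_\eps$. By Markov's inequality, this has probability at most $2\sup_y\mu(c^+(y,\cdot)<b)$. The latter tends to zero as $b\to0$, by \eqref{tail}.

ii) Since $\alpha_\eps$ is bounded in every $L^v$, it suffices to take $v=1$. Let $B(y,n)$ be the ball of radius $n$ centred at $y$. Put $c_n(y,\ga)=\min\big(n,c^+(y,\ga\cap B(y,n))\big)$. We have
\[
|c^+(y,\ga)-c^+(y,\ga\cap B(y,n))|\le\bar c(y,\ga)\min\Big(1,\sum_{x\in\ga\sm B(y,n)}j(x-y)\Big).
\]
Together with \eqref{mom} and (I), this shows that $\sup_y\|c^+(y,\cdot)-c_n(y,\cdot)\|_1\to0$. Hence $\alpha_\eps$ can be approximated in $L^1$, uniformly in $\eps$, by functions
\[
\beta_\eps(\ga)=\int\eps^d\,b(\eps y)\,c_n(y,\ga)\,dy,\qquad b\in C_0(\X).
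\]
By stationarity, it is enough to prove ii) for $\beta_\eps$, with $b$ and $n$ fixed. This is a bounded function in $\LL$. For $\eps\le1$ it satisfies $|D_x\beta_\eps|\le C\eps^d\one_{\{|x|\le C/\eps\}}$. So $\EE_\eps(\beta_\eps,\beta_\eps)\le C\eps^d$, by Lemma~\ref{lem-dom} and \eqref{mom}. By the spectral theorem,
\[
\|\beta_\eps(X_t)-\beta_\eps(X_0)\|^2_{L^2(\bQ^\eps)}\le2t\,\EE_\eps(\beta_\eps,\beta_\eps)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-tight}
For every sequence $\eps_n\to0$, the laws $\bQ^{\eps_n}$ are tight on $D([0,\infty),\M)$.
\end{lemma}

\begin{proof}
By \cite[Theorem~16.27]{Kal}, it suffices to prove tightness of the real processes $F(X)$, where $F=\langle\varphi,\cdot\rangle$ and $0\le\varphi\in C_0(\X)$. Apply Doob's inequality to \eqref{mart} and use Lemma~\ref{lem-dom}. This shows that $\sup_{t\le T}F(X_t)$ is bounded in probability, uniformly in $\eps$. We may therefore truncate $F$ and assume that $F\in\CC$.

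For a stopping time $\varsigma\le T$ and $0<h\le1$, optional stopping and H\"older's inequality give
\begin{align*}
&\bE_{\bQ^\eps}\big(F(X_{\varsigma+h})-F(X_\varsigma)\big)^2
=\bE_{\bQ^\eps}\int_\varsigma^{\varsigma+h}\big(L_\eps(F^2)(X_u)-2F(X_\varsigma)L_\eps F(X_u)\big)\,du\\
&\qquad\le h^{1-1/r}(T+1)^{1/r}\big(\|L_\eps(F^2)\|_r+2\|F\|_\infty\|L_\eps F\|_r\big).
\end{align*}
The last bracket is bounded uniformly in $\eps$. So Aldous' criterion \cite[Theorem~16.11]{Kal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-proc}]
Fix $K$, a sequence $\eps_n\to0$, and Borel sets $O_n\subset\{1/K\le\alpha_{\eps_n}\le K\}$. We claim that, along a subsequence,
\begin{equation}\label{goal}
\int_{O_n}\Big(\bE_\ga^{\eps_n}\big[\Phi(\vartheta_{1/\alpha_{\eps_n}(\ga)}X)\big]-\bE_\ga[\Phi(X)]\Big)\mu(d\ga)\to0 .
\end{equation}
This implies the theorem. Indeed, we may take for $O_n$ the part of $\{1/K\le\alpha_{\eps_n}\le K\}$ where the integrand is positive, then the part where it is negative, and finally use Lemma~\ref{lem-slow}\,i).

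Put $A=\alpha_{\eps_n}(X_0)$. Let $\bM_n$ be the law of $\vartheta_{1/A}X$ under the restriction of $\bQ^{\eps_n}$ to $\{X_0\in O_n\}$. These sub-probability measures are tight on $D([0,\infty),\M)$, by Lemma~\ref{lem-tight} and the joint continuity of $\vartheta$. Passing to a subsequence, we may assume that $\bM_n\to\bM$ weakly and that $\one_{O_n}\to\psi$ weakly$^*$ in $L^\infty(\mu)$. We will show that
\begin{equation}\label{ident}
\bM=\int_\Ga\psi(\ga)\,\bP_\ga\,\mu(d\ga).
\end{equation}
All the measures are then carried by the subspace $\bD$. So the convergence holds on $\bD$, and \eqref{goal} follows.

\emph{Step 1: marginals.} Under $\bM$, the distribution of $X_0$ is $\psi\mu$. For measurable $g\ge0$, a change of the time variable and stationarity give
\begin{equation}\label{occ}
\bE_{\bM_n}\int_0^tg(X_u)\,du\le K\,\bE_{\bQ^{\eps_n}}\int_0^{Kt}g(X_u)\,du=K^2t\,\|g\|_1 .
\end{equation}
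This bound passes to $\bM$ for bounded continuous $g\ge0$ on $\M$, and hence for all measurable $g\ge0$.

\emph{Step 2: the martingale problem.} Let $F\in\CC$. It extends to a bounded continuous function on $\M$. Let $0\le t_1\le\dots\le t_k\le u<t$, and let $\Theta$ be a continuous function of $X_{t_1},\dots,X_{t_k}$ with $|\Theta|\le1$. On $\{X_0\in O_n\}$, the times $u/A$ and $t/A$ are determined by $X_0$ and are at most $Kt$. Optional stopping in \eqref{mart} yields
\begin{align*}
&\Big|\bE_{\bM_n}\Big[\Theta\Big(F(X_t)-F(X_u)-\int_u^tLF(X_{u'})\,du'\Big)\Big]\Big|\\
&\quad\le\int_0^{Kt}\bE_{\bQ^{\eps_n}}\big|L_{\eps_n}F(X_{u'})-A\,LF(X_{u'})\big|\,du'\\
&\quad\le Kt\,\|L_{\eps_n}F-\alpha_{\eps_n}LF\|_1
+Kt\,\|LF\|_r\sup_{u'\le Kt}\|\alpha_{\eps_n}(X_{u'})-A\|_{L^{r/(r-1)}(\bQ^{\eps_n})} .
\end{align*}
The right hand side tends to zero, by Theorem~\ref{thm-gen} and Lemma~\ref{lem-slow}\,ii).

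By \eqref{occ}, we may replace $LF$ on the left by a bounded continuous function which is close to it in $L^1(\mu)$, with an error that is small uniformly in $n$. Hence we can pass to the limit, provided that none of the times is a fixed discontinuity of $\bM$. This excludes only countably many positive times. By right continuity, $F(X_t)-\int_0^tLF(X_u)\,du$ is an $\bM$-martingale for the natural filtration $(\F_t)$.

\emph{Step 3: uniqueness.} We adapt the resolvent argument of \cite[Section~4.4]{EK}. Step~2 implies that, for $\lambda>0$, $u\ge0$ and $F\in\CC$,
\begin{equation}\label{res}
F(X_u)=\bE_\bM\Big[\int_0^\infty e^{-\lambda t}(\lambda F-LF)(X_{u+t})\,dt\ \Big|\ \F_u\Big].
\end{equation}
Let $f$ be bounded and continuous on $\M$. Put $p_tf(\ga)=\bE_\ga f(X_t)$ and $G=\int_0^\infty e^{-\lambda t}p_tf\,dt$. Since $\CC$ is a core in $L^1$, there are $F_i\in\CC$ such that $F_i\to G$ $\mu$-a.e.\ and $\lambda F_i-LF_i\to f$ in $L^1(\mu)$. By Step~1, the right hand side of \eqref{res} for $F_i$ converges in $L^1(\bM)$ for every $u$. The left hand side converges $\bM$-a.e.\ for $u=0$ and for Lebesgue-a.e.\ $u$. For such $u$,
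\[
\int_0^\infty e^{-\lambda t}p_tf(X_u)\,dt=\bE_\bM\Big[\int_0^\infty e^{-\lambda t}f(X_{u+t})\,dt\ \Big|\ \F_u\Big].
\]
Let $\lambda$ run over the positive rationals, and let $f$ run over a countable family which determines finite measures on $\M$. The uniqueness theorem for Laplace transforms and right continuity in $t$ then give a set $\mathbb T\ni0$ of full Lebesgue measure such that
\[
\bE_\bM[f(X_{u+t})\mid\F_u]=p_tf(X_u)
\]
for all $u\in\mathbb T$, all $t\ge0$ and all bounded Borel $f$. So the two sides of \eqref{ident} have the same finite-dimensional distributions at times in $\mathbb T$. Since $\mathbb T$ is dense, they are equal.
\end{proof}

We now return to the original time scale.

\begin{corollary}\label{cor-proc}
Under the assumptions of Theorem~\ref{thm-proc}, let $\alpha:\Ga\to(0,\infty)$ be measurable. The following are equivalent:
\begin{itemize}
\item[\rm i)] $\alpha_\eps\to\alpha$ in $\mu$-probability;
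\item[\rm ii)] $\displaystyle\int_\Ga\big|\bE_\ga^\eps[\Phi(X)]-\bE_\ga[\Phi(\vartheta_{\alpha(\ga)}X)]\big|\,\mu(d\ga)\to0$ for all bounded continuous $\Phi$ on $\bD$.
\end{itemize}
If $\mu$ is translation invariant, both hold with $\alpha$ given by \eqref{alphalim}. If $\mu$ is moreover ergodic, then $\bQ^\eps$ converges weakly on $\bD$ to the law of the equilibrium Glauber process with generator $\alpha L$.
\end{corollary}

\begin{proof}
Weak convergence on $\bD$ is determined by countably many functions $\Phi$. So, by Theorem~\ref{thm-proc}, every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{ae}
\bP_\ga^\eps\circ\vartheta_{1/\alpha_\eps(\ga)}^{-1}\to\bP_\ga\quad\text{weakly, for $\mu$-a.e.\ }\ga .
\end{equation}
If i) holds, we may also assume that $\alpha_\eps\to\alpha$ a.e. Then ii) follows from the joint continuity of $\vartheta$ and dominated convergence.

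Conversely, assume ii). Along a further subsequence, $\bP_\ga^\eps\to\bP_\ga\circ\vartheta_{\alpha(\ga)}^{-1}$ for a.e.\ $\ga$. Suppose that, for such a $\ga$, the ratio $\alpha_\eps(\ga)/\alpha(\ga)$ has a limit point $c\in[0,\infty]$ other than $1$. Comparing with \eqref{ae}, we see that $\bP_\ga$ is invariant under $\vartheta_{\min(c,1/c)}$. Iterating, we conclude that $\bP_\ga$ is concentrated on the constant path.

This can happen only on a null set. Indeed, on the set of such $\ga$ we have $LF=0$ a.e., for each bounded $F\in\LL$. But if $\Delta$ is a ball and $F=\one_{\{|\ga_\Delta|=n+1\}}$, then $LF>0$ a.e.\ on $\{|\ga_\Delta|=n\}$. So i) holds. The last two statements follow from Corollary~\ref{cor-ti}.
\end{proof}

A stationary process has no fixed discontinuities, so in the ergodic case the finite-dimensional distributions converge as well. This contains \cite[Theorem~5.1]{FKL}. By ii), the convergence also holds for any initial distribution that is absolutely continuous with respect to $\mu$.

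\section{Concluding remarks and open problems}\label{s7}

In \cite[Section~6]{FKL} it is asked whether pure phases have a decay of correlations sufficient for the scaling limit. We have not settled that question about correlations, but the scaling limit no longer depends on it. The limit exists for every translation invariant $\mu$ covered by Theorem~\ref{thm-proc}. If $s=0$ and $\mu$ is a mixture of phases with different densities, the speed is random. By Corollary~\ref{cor-proc}, it cannot then be replaced by a constant.

The same section of \cite{FKL} expresses doubt that a dynamics started from a given configuration converges. Corollary~\ref{cor-proc} shows that it does for typical configurations, in the sense of convergence in $\mu$-probability, and hence almost surely along subsequences. We do not know whether almost sure convergence holds without passing to a subsequence.

For simplicity we have worked with one parameter $s$. The rates of \cite{FKL2} involve two parameters $s_1,s_2$, one for the starting point and one for the target of a jump, and are then symmetrized. The proof of Theorem~\ref{thm-gen} never compares these two exponents. For such rates it gives the approximating operator $\frac12\big(\alpha_\eps^{(s_2)}L^{(s_1)}+\alpha_\eps^{(s_1)}L^{(s_2)}\big)$, where the superscript indicates the value of $s$. Section~\ref{s5} uses only the symmetry of the kernels $R_k$, the bounds \eqref{RT} and \eqref{unm}, and the boundedness of the rates counted by $U$. All of these are preserved under linear combinations with constant positive coefficients. So, for ergodic $\mu$, (D) and $s_1,s_2<1$, the argument of Section~\ref{s6} applies to these rates with no time change.

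Several cases are not covered. For a potential with a negative part, or for $s>0$, our core theorem needs the polynomial decay (D). It is used to make $J^{1-\eta}$ summable, and we do not know whether (I) alone is enough. For strongly singular potentials such as the Lennard-Jones potential, we obtain convergence of the processes for all $s<1$, but essential self-adjointness only for $s<1/2$. For these potentials, convergence of the processes at $s=1$ and essential self-adjointness at $s=1/2$ remain open. Finally, our estimates use reversibility in an essential way. They say nothing about initial distributions that are singular with respect to every Gibbs measure.

\end{document}
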